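\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\R{\mathbb R}
\def\ep{\epsilon}
\def\na{\nabla}
\def\De{\Delta}
\def\var{\varphi}
\def\om{\omega}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Uniqueness in radial potential wells]{Uniqueness and nondegeneracy of positive solutions to Schr\"odinger and Kirchhoff equations with arbitrary radial potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\ge0$ be a nonconstant nondecreasing function of $|x|$. With no further assumption on $V$, we prove that
\[
-\De u+V(|x|)u=u^p\quad\text{in }\R^3,\qquad 1<p<5,
\]
has exactly one positive solution of finite energy, and that this solution is nondegenerate. Three is the last dimension in which such a theorem holds: for every $N\ge4$ and every $p$ close to $1$, we construct a smooth, bounded, positive, nondecreasing potential with two positive solutions. The sign condition on $V$ cannot be dropped either. As an application, we show that the Kirchhoff problem
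\[
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+V(|x|)u=u^p\quad\text{in }\R^3
\]
has a unique and nondegenerate positive solution for all $a,b,\ep>0$ when $3\le p<5$. For $1<p<3$ this fails in general, but it holds for small $\ep$ if $V$ is bounded and positive. The main step is a pointwise Pohozaev type inequality, which we derive from the convexity of solutions in the variable $|x|^2$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Introduction}

Let $a,b,\ep>0$ and $p>1$. This paper deals with the Kirchhoff problem
\begin{equation}\label{K}
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+V(x)u=u^p,\qquad u>0\quad\text{in }\R^3,
\end{equation}
and with the Schr\"odinger equation
\begin{equation}\label{S}
-\De u+V(x)u=u^p,\qquad u>0\quad\text{in }\R^N.
\end{equation}
We always take $N\ge2$ and $p$ subcritical, that is, $(N-2)p<N+2$.

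The nonlocal coefficient in \eqref{K} goes back to Kirchhoff's model of a vibrating string. Existence of solutions has been widely studied by variational methods, see e.g. \cite{HZ,LY}. Much less is known about their number. Li, Luo, Peng, Wang and Xiang \cite{LLPWX} proved that, for constant $V>0$, the positive solution of \eqref{K} is unique up to translations and nondegenerate. They used this to construct solutions concentrating at a strict local minimum of $V$ as $\ep\to0$. They also proved local uniqueness of these solutions when $V$ has an expansion $V(0)+\sum c_i|x_i|^m+\cdots$ at the minimum, following the work of Cao, Li and Luo \cite{CLL} on Schr\"odinger equations.

Results of this type require $\ep$ to be small, compare only solutions of a prescribed form, and depend on the shape of $V$ at its minimum. Behind them lies a simpler question: \emph{does a single potential well carry exactly one positive solution?}

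To our knowledge this has been undecided even for Eq.~\eqref{S} with a radial well. For constant $V$, uniqueness is due to Coffman \cite{Co}, McLeod and Serrin \cite{MS} and, in full generality, Kwong \cite{Kw}. Radial potentials were treated by Yanagida \cite{Ya}, Kwong and Li \cite{KL}, Kabeya and Tanaka \cite{KT}, Byeon and Oshita \cite{BO}, and Shioji and Watanabe \cite{SW1,SW2}. All these works impose structural conditions on $V$. When $N=3$, a typical one is that
\begin{equation}\label{old}
r^3V'(r)+2\theta r^2V(r)-\tfrac12\theta(1-\theta)(2-\theta),\qquad\theta=\frac{2(p-1)}{p+3},
\end{equation}
change sign only once. Such a condition restricts the oscillation of $V'$, and it does not follow from $V'\ge0$. One small but steep step of $V$ near the origin violates it. When $N=2$, the constant term in the analogue of \eqref{old} has the opposite sign, so that nonnegative nondecreasing $C^1$ potentials are within the scope of \cite{SW1}. In this paper we settle the question for radial wells in all the remaining dimensions.

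\subsection{Uniqueness and nondegeneracy results}

Our only assumption on the potential is the following.

\smallskip
(V) $V(x)=V(|x|)$, where $V:[0,\infty)\to[0,\infty)$ is nondecreasing and is not constant on $(0,\infty)$.
\smallskip

The potential may be discontinuous or unbounded, and it may vanish on a ball. We normalize it to be right-continuous. A solution always means a weak solution in
\[
H=\Big\{u\in H^1(\R^N):\int_{\R^N}|V|u^2<\infty\Big\}.
\]
A solution is called \emph{nondegenerate} if the linearized equation has no nonzero solution in $H$.

\begin{theorem}\label{T1}
Let $N=3$ and $1<p<5$, or $N=2$ and $p>1$. If $V$ satisfies {\rm(V)}, then Eq.~\eqref{S} has exactly one positive solution. This solution is radial, strictly decreasing and nondegenerate, and it has Morse index one.
\end{theorem}

The new case is $N=3$. We include $N=2$ because it costs one extra line. Both the bound on the dimension and the sign of $V$ are essential.

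\begin{theorem}\label{T2}
In each of the following cases there is a smooth, bounded, radially nondecreasing potential $V$, with a positive limit at infinity, for which Eq.~\eqref{S} has at least two positive radial solutions.

{\rm(1)} $N\ge4$ and $1<p<p_N$, for some $p_N>1$. Here $V$ can be chosen with $V(0)>0$, so that {\rm(V)} holds.

{\rm(2)} $N=3$ and $2\le p<5$. Here $V$ changes sign.
\end{theorem}

Thus \emph{uniqueness holds for all potentials satisfying {\rm(V)} and all subcritical exponents if and only if $N\le3$.}

We briefly describe the proofs. Two solutions are compared through a function of their ratio, which is a variant of the comparison functions in \cite{KT,BO,SW1}. We choose its weights so that it is monotone as soon as one of the solutions satisfies a pointwise Pohozaev type inequality. The linearized form of this identity gives radial nondegeneracy. A related link between the radial Morse index and a one-dimensional Poincar\'e inequality was used by Song and Zou \cite{SZ} for autonomous double-power equations.

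The real difficulty is the inequality itself. In the works quoted above, the sign of the Pohozaev function is read off from the sign of its derivative, and this is where \eqref{old} enters. Under (V) that derivative may change sign infinitely often. We show instead that every solution is a convex function of $r^2$. Together with the decay at infinity, this bounds $V(r)/u(r)^{p-1}$ from above at any radius where the inequality fails. The condition $V\ge0$ gives a second estimate, starting from the origin, and the two estimates are incompatible.

For Theorem \ref{T2} we prescribe the solution and read the potential off the equation. The solution has a narrow peak with a tail of order $r^{2-N}$, placed on top of a wide bump. When $N\ge4$, such a tail is not square integrable at the origin. The peak can then carry a large mass while interacting only weakly with the bump. This produces a solution of Morse index at least two, which cannot be a ground state.

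\subsection{Applications to Kirchhoff equations}

For radial wells, Theorem \ref{T1} replaces local uniqueness for \eqref{K} by uniqueness among all positive solutions.

\begin{theorem}\label{T3}
Let $N=3$ and let $V$ satisfy {\rm(V)}.

{\rm(1)} If $3\le p<5$, then for all $a,b,\ep>0$ problem \eqref{K} has exactly one positive solution, and it is nondegenerate.

{\rm(2)} If $1<p<3$, $V$ is bounded and $V(0)>0$, then the same conclusion holds for all $a,b>0$ and all sufficiently small $\ep>0$.

{\rm(3)} For every $1<p<3$ there are a potential as in {\rm(2)} and $a,b,\ep>0$ for which \eqref{K} has at least three positive solutions.
\end{theorem}

No expansion of $V$ at its minimum, no bound on the energy and no condition on $x\cdot\na V$ is needed. On the other hand, our method is radial. It does not recover the local uniqueness theorem of \cite{LLPWX} for nonradial wells, and we do not address global uniqueness for such wells.

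As in \cite{LLPWX}, the proof freezes the nonlocal coefficient and reduces \eqref{K} to a scalar equation for it. Since $V$ is not constant, this equation cannot be solved by scaling. We prove its monotonicity by means of the Morse index given by Theorem \ref{T1}.

\subsection{Organization of the paper and notations}

Section \ref{s2} collects some preliminaries, and Section \ref{s3} contains the Pohozaev type inequality. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively. The symmetry of solutions is proved in Appendix \ref{sA}.

We identify a radial function with its profile in $r=|x|$, and a prime denotes $d/dr$. We write $t_+=\max(t,0)$, and $\|\cdot\|_q$ for the norm of $L^q(\R^N)$. The Stieltjes measure of $V$ on $(0,\infty)$ is denoted by $dV$. Identities for derivatives of locally Lipschitz functions are meant almost everywhere. The letters $C$ and $c$ stand for positive constants that may change from line to line.

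\section{Some preliminaries}\label{s2}

Set
\[
\|\var\|^2=\int_{\R^N}\big(|\na\var|^2+V\var^2\big),\qquad
S=\inf_{\var\in H\setminus\{0\}}\frac{\|\var\|^2}{\|\var\|_{p+1}^2}.
\]
Under (V), the potential has a positive lower bound outside a ball. Hence the Poincar\'e inequality gives
\begin{equation}\label{coer}
\|\var\|\ge c\|\var\|_{H^1(\R^N)}\qquad\text{for all }\var\in H.
\end{equation}
Since $V$ is locally bounded and $p$ is subcritical, nonnegative nontrivial solutions of \eqref{S} are positive and belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$. For such a solution $u$ we write
\[
L=-\De+V-pu^{p-1},\qquad Q(\var)=\|\var\|^2-p\int_{\R^N}u^{p-1}\var^2 .
\]
A positive solution that attains $S$ is called a \emph{ground state}.

\begin{lemma}\label{Lgs}
Let $V$ be radially nondecreasing and bounded below, and suppose that \eqref{coer} holds. Then \eqref{S} has a radial ground state. Every ground state $u$ satisfies
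\begin{equation}\label{second}
Q(\var)\ge0\qquad\text{for all }\var\in H\text{ with }\int_{\R^N}u^p\var=0.
\end{equation}
\end{lemma}

\begin{proof}
Schwarz symmetrization preserves $\|\var\|_{p+1}$ and does not increase $\|\var\|$, see \cite{LL}. Radial $H^1$ functions embed compactly into $L^{p+1}$, see \cite{St}. So $S$ is attained by a nonnegative radial function, and a multiple of it solves \eqref{S}. Inequality \eqref{second} is the second variation at a minimizer.
\end{proof}

\begin{lemma}\label{Lbasic}
Assume {\rm(V)} and let $u$ be a positive solution of \eqref{S}. Then $u$ is radial, $u'<0$ on $(0,\infty)$, and $u$ and $u'$ decay exponentially. Moreover,
\begin{equation}\label{seq}
r_n^3V(r_n)u(r_n)^2\to0\qquad\text{along some sequence }r_n\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Appendix \ref{sA}, $u$ is radial and nonincreasing. Hence $u\to0$ at infinity, the function $V-u^{p-1}$ is nondecreasing, and
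\begin{equation}\label{flux}
r^{N-1}u'(r)=\int_0^r(V-u^{p-1})u\,s^{N-1}ds .
\end{equation}
Suppose that $u'(r_0)=0$ for some $r_0>0$. By \eqref{flux}, $V-u^{p-1}$ cannot be negative on all of $(0,r_0)$. So it is nonnegative on $(r_0,\infty)$, and $u'\ge0$ there. This is impossible.

For large $r$ we have $V-u^{p-1}\ge\kappa^2$ with some $\kappa>0$. The maximum principle gives $u\le Ce^{-\kappa r}$. Also $r^{N-1}|u'|$ is eventually decreasing, so that $|u'(r)|\le u(r-1)$ for large $r$. Finally, \eqref{flux} shows that $\int_0^\infty Vu\,r^{N-1}dr<\infty$. Therefore $\liminf_{r\to\infty}Vu=0$, and \eqref{seq} follows.
\end{proof}

\section{A Pohozaev type inequality}\label{s3}

In this section $N$, $p$ and $V$ are as in Theorem \ref{T1}, and $u$ is a positive solution of \eqref{S}. Define
\[
z=-\frac{ru'}{u}>0,\qquad A=r^2u^{p-1},\qquad B=r^2V,
\]
and
\[
P=z^2-(N-2)z+\frac{2}{p+1}A-B .
\]
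The equation for $u$ gives
\begin{equation}\label{zA}
\begin{aligned}
rz'&=z^2-(N-2)z+A-B=P+\frac{p-1}{p+1}A,\\
rA'&=\big(2-(p-1)z\big)A .
\end{aligned}
\end{equation}
Let
\[
\eta=0\quad\text{if }N=2,\qquad\eta=(2-p)_+\quad\text{if }N=3 .
\]

\begin{proposition}\label{Pkey}
There holds $P+\eta(1-z)>0$ on $(0,\infty)$.
\end{proposition}

If $N=2$, then $E=r^{-2}u^2P=u'^2-Vu^2+\frac2{p+1}u^{p+1}$ satisfies
\[
dE=-\frac2ru'^2\,dr-u^2\,dV
\]
and $E(r_n)\to0$. So $E>0$, which is the assertion.

From now on in this section, $N=3$. We put
\[
c_p=\frac{5-p}{p+1}\in(0,2),
\]
and we first prove three lemmas.

\begin{lemma}\label{Lenergy}
We have $P>z-1$ on $(0,\infty)$. If $z(R)<1$, then $z<1$ on $(0,R]$. Moreover, for every $R>0$,
\begin{align}
Ru(R)^2P(R)&=\int_0^R(c_pu^{p-1}-2V)u^2r^2\,dr-\int_{(0,R]}r^3u^2\,dV\label{in}\\
&=\int_R^\infty(2V-c_pu^{p-1})u^2r^2\,dr+\int_{(R,\infty)}r^3u^2\,dV.\label{out}
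\end{align}
\end{lemma}

\begin{proof}
The function $w=ru$ solves $w''=Vw-r^{1-p}w^p$. Its energy
\[
\mathcal E=w'^2-Vw^2+\frac2{p+1}r^{1-p}w^{p+1}=u^2(P+1-z)
\]
satisfies $d\mathcal E=-\frac{2(p-1)}{p+1}ru^{p+1}dr-w^2dV$ and $\mathcal E(r_n)\to0$. Hence $\mathcal E>0$, that is, $P>z-1$. By \eqref{zA} we get $rz'>z-1$. So $(z-1)/r$ is increasing, which gives the second assertion.

Next, the function
\[
ru^2P=r^3\Big(u'^2-Vu^2+\frac{2}{p+1}u^{p+1}\Big)+r^2uu'
\]
has the differential $(c_pu^{p-1}-2V)u^2r^2dr-r^3u^2dV$. It tends to $0$ as $r\to0$ and along $r_n$. This proves \eqref{in} and \eqref{out}.
\end{proof}

The next lemma contains the convexity of $u$ in $r^2$, together with the consequences that we need. For $R>0$ and $\alpha>0$ set
\[
m_\alpha(R)=\frac{\int_R^\infty\big(u(r)/u(R)\big)^{\alpha}u^2r^2\,dr}{\int_R^\infty u^2r^2\,dr}.
\]

\begin{lemma}\label{Lconvex}
The function $q=-u'/r$ is decreasing, and
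\[
m_{p-1}(R)\le\frac3{p+2},\qquad m_1(R)\le\frac{2+z(R)}{3}.
\]
\end{lemma}

\begin{proof}
Let $g=(u^{p-1}-V)u$. By \eqref{flux},
\[
q(r)=\int_0^1g(rs)s^2ds,\qquad rq'=g-3q .
\]
If $g(r)\le0$, then $q'(r)<0$ because $q>0$. If $g(r)>0$, then on $(0,r]$ the function $g$ is a product of two positive decreasing functions. So $3q(r)>g(r)$, and again $q'(r)<0$.

Use $\sigma=u/u(R)\in(0,1)$ as a variable on $(R,\infty)$. The measure $r^2dr$ becomes $\varrho(\sigma)d\sigma$, where $\varrho=u(R)r/q$ is decreasing in $\sigma$. The function $\sigma^{p+1}-\frac3{p+2}\sigma^2$ has integral zero on $(0,1)$. It changes sign once, from negative to positive. Hence its integral against $\varrho$ is nonpositive, which is the first estimate.

For the second estimate, note that $u-\frac r2u'=u+\frac12r^2q$ has derivative $\frac12r^2q'<0$. Therefore
\[
u-\frac r2u'\le u(R)\Big(1+\frac{z(R)}2\Big)\qquad\text{for }r\ge R.
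\]
Multiply by $u^2r^2$ and integrate by parts over $(R,\infty)$ to obtain
\[
\frac32\int_R^\infty u^3r^2dr+\frac16R^3u(R)^3\le u(R)\Big(1+\frac{z(R)}2\Big)\int_R^\infty u^2r^2dr.\qedhere
\]
\end{proof}

\begin{lemma}\label{Linner}
Let $1<p\le5/2$ and $k=p/5$. If $z(R)<1$, then $A>3z(1-kz)$ at $R$.
\end{lemma}

\begin{proof}
Let $D=A-3z(1-kz)$. From \eqref{zA} and $p=5k$ we find
\[
rD'=-\big(1-(1+k)z\big)A+3z(1-z)(1-2kz)+3(1-2kz)B .
\]
Substituting $A=D+3z(1-kz)$ gives
\[
rD'+\big(1-(1+k)z\big)D=3k(1-k)z^3+3(1-2kz)B .
\]
On $(0,R]$ we have $z<1$ by Lemma \ref{Lenergy}. Since $k\le1/2$ and $B\ge0$, the right side is positive there. The left side equals $u^{-1-k}(ru^{1+k}D)'$, and $ru^{1+k}D\to0$ as $r\to0$. Hence $D(R)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey} for $N=3$]
Suppose that $P+\eta(1-z)\le0$ at some $R>0$. By Lemma \ref{Lenergy},
\[
P+\eta(1-z)>(1-\eta)(z-1).
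\]
As $\eta<1$, it follows that $z(R)<1$, and then $P(R)\le0$. Now \eqref{out} and the monotonicity of $V$ imply
\begin{equation}\label{beta}
\beta:=\frac{V(R)}{u(R)^{p-1}}\le\frac{c_p}2\,m_{p-1}(R).
\end{equation}

\emph{Case 1: $5/2\le p<5$.} Lemma \ref{Lconvex} gives $m_{p-1}(R)\le2/3$. Hence $3V(R)\le c_pu(R)^{p-1}$. Since $r^3u(r)^2\le3\int_0^ru^2s^2ds$, Fubini's theorem yields
\[
\int_{(0,R]}r^3u^2\,dV\le3\int_0^R\big(V(R)-V\big)u^2r^2\,dr .
\]
We insert this in \eqref{in} and use $V\ge0$. The result is
\[
Ru(R)^2P(R)\ge\int_0^R\big(c_pu^{p-1}-3V(R)\big)u^2r^2dr>0,
\]
a contradiction.

\emph{Case 2: $1<p<5/2$.} All functions below are evaluated at $R$. For $0\le\sigma\le1$ we have $\sigma^{p-1}\le\eta+(1-\eta)\sigma$. Indeed, for $p\le2$ this is concavity, and for $p\ge2$ it reads $\sigma^{p-1}\le\sigma$. By Lemma \ref{Lconvex},
\[
m_{p-1}\le\eta+(1-\eta)m_1\le\frac{2+\xi}{3},\qquad\text{where }\xi=z+\eta(1-z)<1 .
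\]
Since $\frac2{p+1}-\frac{c_p}3=\frac13$, estimate \eqref{beta} becomes
\[
\frac2{p+1}-\beta\ge\frac13\Big(1-\frac{c_p}2\xi\Big)>0 .
\]
Recall that $P=z^2-z+(\frac2{p+1}-\beta)A$. Lemma \ref{Linner} therefore gives
\[
P>(1-k)z^2-\frac{c_p}2z(1-kz)\xi .
\]
Using $1-k=c_p(p+1)/5$, we arrive at
\[
P+\eta(1-z)>\frac{c_p}{10}z^2(2p-3+pz)+\eta(1-z)\Big(1-\frac{c_p}2z(1-kz)\Big).
\]
We claim that $2p-3+pz\ge-\eta(1-z)$. For $p\ge2$ this is clear, and for $p<2$ the difference of the two sides is $(p-1)(1+2z)$. As $c_p<2$ and $k>1/5$, we conclude that
\[
P+\eta(1-z)>\eta(1-z)\Big(-\frac{z^2}5+1-z+\frac{z^2}5\Big)=\eta(1-z)^2\ge0 .
\]
This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

Existence follows from Lemma \ref{Lgs}. Fix a positive solution $u$. Put $\gamma=N-\eta$ and
\[
\rho=r^{N-1}u^2,\quad\Pi=r^{N-1}u^{p+1},\quad M=\frac{r^\gamma u^{p+1}}{p+1},\quad
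\psi=r^{-\eta}\Big(\frac\gamma{p+1}-z\Big).
\]
Then $M'=\Pi\psi$ and $r^{1-\eta}\Pi=(p+1)M$. Note that $\gamma=p+1$ whenever $\eta\ne0$. Thus \eqref{zA} and Proposition \ref{Pkey} give
\begin{equation}\label{h}
h:=-\psi'-(p-1)\frac M\rho=r^{-1-\eta}\big(P+\eta(1-z)\big)>0 .
\end{equation}

\subsection{Uniqueness}

Let $v\ne u$ be another positive solution. It is radial by Lemma \ref{Lbasic}. By uniqueness for the initial value problem \eqref{flux}, we have $v(0)\ne u(0)$. Exchanging $u$ and $v$ if necessary, we may assume that $v(0)>u(0)$. Set
\[
\om=\frac vu,\qquad F=-\rho\,\om'=r^{N-1}(vu'-uv').
\]
The potential drops out of the equation for $F$:
\[
F'=\Pi(\om^p-\om),\qquad F(0)=0 .
\]
In particular, $F>0$ for small $r>0$. Let $(0,r_*)$, with $r_*\le\infty$, be the maximal interval on which $F>0$. On this interval $\om$ is strictly decreasing.

Consider
\[
X=-\frac{r^{1-\eta}}{\rho}F^2+2\psi F\om+2M(\om^2-\om^{p+1}).
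\]
The derivatives of its three terms are, respectively,
\begin{gather*}
-(\gamma-2N+2+2z)\frac{r^{-\eta}}\rho F^2-2(p+1)\frac M\rho F(\om^p-\om),\\
2\psi'F\om+2M'(\om^{p+1}-\om^2)-2\frac\psi\rho F^2,\\
2M'(\om^2-\om^{p+1})-2\frac M\rho F\big(2\om-(p+1)\om^p\big).
\end{gather*}
Adding them, we obtain
\[
X'=-\Big(\frac{p+3}{p+1}\gamma-2(N-1)\Big)\frac{r^{-\eta}}\rho F^2-2hF\om .
\]
The constant in parentheses is positive. It equals $4/(p+1)$ if $N=2$, it equals $p-1$ if $N=3$ and $p\le2$, and it equals $c_p$ if $N=3$ and $p\ge2$. Since $F=O(r^N)$ at the origin, $X(0^+)=0$. By \eqref{h}, $X$ is negative and strictly decreasing on $(0,r_*)$.

If $r_*<\infty$, then $\int_0^{r_*}\Pi(\om^p-\om)\,dr=0$, which forces $\om(r_*)<1$. But then
\[
X(r_*)=2M(r_*)\,\om(r_*)^2\big(1-\om(r_*)^{p-1}\big)>0,
\]
a contradiction.

If $r_*=\infty$, then $\om\le\om(0)$. By Lemma \ref{Lbasic}, $F\to0$ at infinity. Hence
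\[
0<F(r)=\int_r^\infty\Pi(\om-\om^p)\,ds\le\om(0)\,u(r)^2\int_r^\infty u^{p-1}s^{N-1}ds\le Cu(r)^2 .
\]
So $|X|\le Cr^3(u^2+u|u'|)$ for $r\ge1$, and $X\to0$ at infinity. This is impossible for a negative decreasing function. Uniqueness is proved. In particular, $u$ is a ground state.

\subsection{Nondegeneracy}

We treat radial functions first.

\begin{proposition}\label{Prad}
If $\var\in H$ is radial and $L\var=0$, then $\var\equiv0$.
\end{proposition}

\begin{proof}
The function $\var$ is of class $C^1$, and it is bounded because it is radial and belongs to $H^1$. If $\var\not\equiv0$, then $\var(0)\ne0$, and we may assume that $\var(0)>0$. Set
\[
\om=\frac\var u,\qquad F=-\rho\,\om'=r^{N-1}(\var u'-u\var').
\]
Then $F'=(p-1)\Pi\om$. Let $(0,r_*)$ be the maximal interval on which $F>0$. The function
\[
Y=\psi F-(p-1)M\om
\]
satisfies $Y(0^+)=0$ and $Y'=-hF$. So it is negative and strictly decreasing on $(0,r_*)$.

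If $r_*<\infty$, then $\int_0^{r_*}\Pi\om\,dr=0$. Since $\om$ is decreasing, $\om(r_*)<0$. Thus $Y(r_*)>0$, a contradiction.

If $r_*=\infty$, we note that $F$ and $F'$ are integrable, so that $F\to0$ at infinity. Therefore
\[
0<F(r)\le(p-1)\,u(r)\int_r^\infty u^{p-1}|\var|\,s^{N-1}ds\le Cu(r).
\]
It follows that $|Y|\le Cr^3(u+|u'|)\to0$ as $r\to\infty$, again a contradiction.
\end{proof}

Now let $\var\in H$ be any solution of $L\var=0$. Its spherical mean vanishes by Proposition \ref{Prad}. Let $g(r)$ be its coefficient along a spherical harmonic of positive degree. Then $g\in C^1[0,\infty)$, $g(0)=0$, and
\[
-g''-\frac{N-1}rg'+\frac{\lambda}{r^2}g+(V-pu^{p-1})g=0
\]
for some $\lambda\ge N-1$. Suppose that $g\not\equiv0$. After a change of sign, $g>0$ on a component $(r_1,r_2)$ of $\{g\ne0\}$, where $0\le r_1<r_2\le\infty$. Put
\[
y=-u'>0,\qquad\mathcal W=r^{N-1}(g'y-gy').
\]
Here $y'=-\frac{N-1}ry-Vu+u^p$ is locally of bounded variation. Differentiating the equation for $u$, we find that on $(r_1,r_2)$
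\[
d\mathcal W=(\lambda-N+1)r^{N-3}gy\,dr+r^{N-1}gu\,dV\ge0 .
\]
We have $\mathcal W(r_1^+)=0$ if $r_1=0$, and $\mathcal W(r_1^+)>0$ if $r_1>0$. If $r_2$ were finite, then $g'(r_2)<0$ would give $\mathcal W(r_2^-)<0$. So $r_2=\infty$. Since $u,\var\in H$, the Cauchy--Schwarz inequality shows that $\mathcal W$ is integrable at infinity. Being nonnegative and nondecreasing, $\mathcal W$ vanishes identically. Hence $r_1=0$ and $dV=0$, contrary to (V). We have shown that $\var\equiv0$.

Finally we compute the Morse index. Suppose that $\int u^p\var=0$ and $Q(\var)=0$. By \eqref{second}, $L\var$ is a multiple of $u^p$. Testing with $u$ and using $Lu=-(p-1)u^p$, we see that this multiple is zero. So $\var=0$. In other words,
\begin{equation}\label{strict}
Q(\var)>0\qquad\text{for all }\var\in H\setminus\{0\}\text{ with }\int_{\R^N}u^p\var=0 .
\end{equation}
As $Q(u)<0$, the Morse index is one. The proof of Theorem \ref{T1} is complete.\qed

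\section{Proof of Theorem \ref{T2}}\label{s5}

In this section $N\ge3$ and $1<p<5$. The constants $C$, $c$, $C_1$, $c_1$ depend only on $N$.

Given $\mu>0$ and a positive radial function $u$, we set $y=-u'/u$ and
\begin{equation}\label{defV}
W=\frac{\De u}u=y^2-y'-\frac{N-1}ry,\qquad V=W+\frac\mu{p-1}u^{p-1}.
\end{equation}
Then $(\frac\mu{p-1})^{1/(p-1)}u$ solves \eqref{S}, and $V'=W'-\mu u^{p-1}y$.

\begin{lemma}\label{Lcrit}
Suppose that $u\in H^1(\R^N)$, and that the potential in \eqref{defV} is bounded and nondecreasing with a positive limit. Suppose that two bounded Lipschitz functions $\chi_1,\chi_2$ with $\chi_1\chi_2=0$ satisfy
\begin{equation}\label{unst}
\int_{\R^N}u^2|\na\chi_i|^2<\mu\int_{\R^N}u^{p+1}\chi_i^2,\qquad i=1,2 .
\end{equation}
Then \eqref{S} has at least two positive radial solutions.
\end{lemma}

\begin{proof}
For $\var\in C_c^\infty(\R^N)$ we have
\[
\|\var\|^2=\int_{\R^N}u^2\Big|\na\frac\var u\Big|^2+\frac\mu{p-1}\int_{\R^N}u^{p-1}\var^2 .
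\]
So $\|\var\|^2$ controls the $L^2$ norm of $\var$ on every ball. Since $V$ has a positive limit, \eqref{coer} follows, and Lemma \ref{Lgs} provides a radial ground state. At the solution $(\frac\mu{p-1})^{1/(p-1)}u$ we have
\[
Q(u\chi_i)=\int_{\R^N}u^2|\na\chi_i|^2-\mu\int_{\R^N}u^{p+1}\chi_i^2<0 .
\]
Thus $Q$ is negative definite on a plane. By \eqref{second}, this solution is not a ground state.
\end{proof}

\subsection{Construction of the solution}

Let
\[
u_0=\exp\big(-3r^{1/3}-r^2/2\big),\qquad y_0=-\frac{u_0'}{u_0}=r^{-2/3}+r .
\]
A direct computation gives
\[
W_0=\frac{\De u_0}{u_0}=-\Big(N-\frac53\Big)r^{-5/3}+r^{-4/3}+2r^{1/3}+r^2-N .
\]
Using $r^{-7/3}\le r^{-8/3}+r$, we get $W_0'\ge\frac12(r^{-8/3}+r)$.

Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Set
\[
g(r)=\int_r^\infty\frac{\chi(t)}{t^{N-1}u_0(t)^2}\,dt .
\]
Then $g\le Cr^{2-N}$ everywhere, and $g\ge cr^{2-N}$ on $(0,1/2]$. Also $r|g'|/g\to N-2$ as $r\to0$.

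Let $s>0$ and $\delta>0$ be small and let $R>2$ be large. We define
\[
u=u_0(1+sg)\qquad\text{on }[\delta,R].
\]
We extend $u$ as a $C^1$ function by prescribing
\[
y(r)=\kappa r\ \text{ on }[0,\delta],\quad\text{where }\kappa=y(\delta)/\delta,
\qquad y(r)=y_0(R)\ \text{ on }[R,\infty).
\]
Then $u\in H^1(\R^N)$ is decreasing, and $u\le C(1+sr^{2-N})$ on $[\delta,R]$. The potential $V$ is bounded and tends to $y_0(R)^2>0$.

We now give conditions under which $W$ jumps upwards at $\delta$ and at $R$, and
\begin{equation}\label{mono}
W'\ge2\mu u^{p-1}y\qquad\text{for }r\ne\delta,R .
\end{equation}
These two properties imply that $V$ is increasing.

\emph{The interval $(\delta,R)$.} Here $\De u=W_0u-sr^{1-N}\chi'/u_0$. So $W=W_0$ outside $[1,2]$, and $W-W_0=O(s)$ in $C^1[1,2]$. For small $s$ it follows that
\[
W'\ge\tfrac14(r^{-8/3}+r),\qquad y=y_0+\frac{s|g'|}{1+sg}\le C_1(r^{-1}+r).
\]
Since $(1+r^{-5/3})(r^{-1}+r)\le3(r^{-8/3}+r)$, inequality \eqref{mono} holds on $(\delta,R)$ provided that
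\begin{equation}\label{C1}
\mu u^{p-1}\le c_1(1+r^{-5/3})\quad\text{on }[\delta,R],\qquad c_1=\frac1{24C_1}.
\end{equation}

\emph{The interval $(0,\delta]$.} Assume \eqref{C1}. As $\delta\to0$ and $s\delta^{2-N}\to\infty$, we have $\kappa\delta^2=\delta y(\delta)\to N-2$. On $(0,\delta)$ we have $W=\kappa^2r^2-N\kappa$, so that $W'=2\kappa y$. On the same interval,
\[
\mu u^{p-1}\le C\mu u(\delta)^{p-1}\le C\delta^{-5/3}.
\]
Moreover, $\delta^2W(\delta^-)\to-2(N-2)$, while $W(\delta^+)=O(\delta^{-5/3})$. Hence \eqref{mono} holds on $(0,\delta)$ and the jump at $\delta$ is positive, once $\delta$ is small and $s\delta^{2-N}$ is large. The thresholds depend only on $N$.

\emph{The interval $[R,\infty)$.} The jump of $W$ at $R$ is $y_0'(R)>0$. For $r>R$ we have $W'=(N-1)y/r^2$. So \eqref{mono} amounts to $2\mu r^2u^{p-1}\le N-1$. If $(p-1)Ry_0(R)\ge2$, then $r^2u^{p-1}$ is decreasing on $[R,\infty)$. Since $u(R)=u_0(R)$, the inequality holds for all large $R$, depending on $p$ and $\mu$.

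Next we turn to \eqref{unst}. Let $d=s^{1/(N-2)}$, and assume that $\delta<d<1/6$. Let $\chi_1$ equal $1$ on $[0,d]$ and $0$ on $[2d,\infty)$. Let $\chi_2$ equal $0$ on $[0,2d]$ and $1$ on $[3d,\infty)$. Both are affine in between. As $u\le C$ on $[d,3d]$,
\[
\int_{\R^N}u^2|\na\chi_i|^2\le Cd^{N-2}=Cs .
\]
On the other hand,
\[
\int_{\R^N}u^{p+1}\chi_2^2\ge c,\qquad
\int_{\R^N}u^{p+1}\chi_1^2\ge cs\int_\delta^d(sr^{2-N})^p\,r\,dr .
\]
Therefore \eqref{unst} holds provided that
\begin{equation}\label{C2}
\mu>Cs\qquad\text{and}\qquad\mu\int_\delta^d(sr^{2-N})^p\,r\,dr>C .
\end{equation}

\subsection{Choice of the parameters}

\emph{Case} (1): $N\ge4$. Take $\mu=c_1/2$, and fix $s$ so small that the first inequality in \eqref{C2} holds. Since $sr^{2-N}\ge1$ on $(0,d)$, the integral in \eqref{C2} is at least $s\int_\delta^dr^{3-N}dr$. This lower bound does not depend on $p$, and it tends to infinity as $\delta\to0$ because $N\ge4$. Fix $\delta$ so small that \eqref{C2} and the requirements on $(0,\delta]$ hold.

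The numbers $\kappa$ and $u(0)=\max u$ are now fixed. For all $p$ close enough to $1$, we have $u(0)^{p-1}\le2$, which gives \eqref{C1}. For such $p$ we also have
\[
V(0)=-N\kappa+\frac\mu{p-1}u(0)^{p-1}>0 .
\]
We choose $R$ last.

\emph{Case} (2): $N=3$ and $2\le p<5$. Take
\[
s=s_0\delta^{\tau},\qquad\tau=\frac{(p-8/3)_+}{p-1}<1,\qquad0<s_0\le1 .
\]
Then $(s/r)^{p-1}\le r^{-5/3}$ on $[\delta,1]$. So \eqref{C1} holds for a small $\mu$ independent of $s_0$ and $\delta$. Fix $s_0$ so small that the first inequality in \eqref{C2} holds. As $\delta\to0$, we have $s/\delta\to\infty$, and the integral in \eqref{C2} is $s^p\int_\delta^sr^{1-p}dr$. For $2\le p\le8/3$ it diverges, because $s=s_0$. For $p>8/3$ it is of order
\[
\delta^{p\tau+2-p}=\delta^{\frac{p-6}{3(p-1)}}\to\infty .
\]
We fix $\delta$ small, and then $R$ large.

\subsection{Smoothing the potential}

So far $V$ is smooth except for two upward jumps. Let $J_\nu$ be a standard mollifier, and let $\zeta\in C_c^\infty(0,\infty)$ equal $1$ near $\delta$ and near $R$. Put
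\[
\tilde y=y+\zeta\,(J_\nu*y-y),\qquad\tilde u(r)=u(0)\exp\Big(-\int_0^r\tilde y\Big),
\]
and define $\tilde V$ from $\tilde u$ by \eqref{defV}. Then $\tilde V$ is smooth and bounded, $\tilde V(0)=V(0)$, and $\tilde u/u\to1$ uniformly as $\nu\to0$.

Outside the support of $\zeta$, the factor $2$ in \eqref{mono} ensures that $\tilde V'\ge0$ for small $\nu$. On the support of $\zeta$ we use the formula
\[
\tilde V'=-\tilde y''+\Big(2\tilde y-\frac{N-1}r\Big)\tilde y'+\frac{N-1}{r^2}\tilde y-\mu\tilde u^{p-1}\tilde y .
\]
Since $y$ is Lipschitz, it shows that $\tilde V'=J_\nu*dV+o(1)$ uniformly near $\delta$ and $R$. On the rest of the support, $\tilde V'=V'+o(1)$ uniformly. By \eqref{mono}, $dV$ is bounded below by a positive multiple of $dr$ near the support of $\zeta$. Hence $\tilde V$ is nondecreasing for small $\nu$.

The strict inequalities \eqref{unst} persist, so Lemma \ref{Lcrit} applies to $\tilde u$. In case (2), the potential must change sign, by Theorem \ref{T1}. This proves Theorem \ref{T2}.\qed

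\section{Proof of Theorem \ref{T3}}\label{s6}

\subsection{Reduction to a scalar equation}

Let $N=3$. By Theorem \ref{T1} applied to $V/t$, for each $t>0$ the equation
\[
-t\De u+Vu=u^p
\]
has a unique positive solution $u_t$, and it is nondegenerate. Its linearization is an isomorphism from $H$ onto the dual of $H$, being an injective compact perturbation of one. By the implicit function theorem and uniqueness, $t\mapsto u_t$ is of class $C^1$ with values in $H$. Set
\[
G(t)=\int_{\R^3}|\na u_t|^2,\qquad\Phi(t)=\frac{\ep^2a}t+\ep b\,\frac{G(t)}t .
\]
The positive solutions of \eqref{K} are exactly the functions $u_t$ with $\Phi(t)=1$. Clearly $\Phi(t)\to\infty$ as $t\to0$.

Let $S(t)$ be the infimum of $\int(t|\na\var|^2+V\var^2)$ over $\var\in H$ with $\|\var\|_{p+1}=1$. Since $u_t$ is a ground state,
\begin{equation}\label{GS}
tG(t)<\int_{\R^3}u_t^{p+1}=S(t)^{\frac{p+1}{p-1}} .
\end{equation}
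If $V$ is bounded, the test function $\var(x/\sqrt t)$, with a fixed $\var$, gives
\begin{equation}\label{Gb}
\int_{\R^3}u_t^{p+1}\le Ct^{3/2},\qquad G(t)\le C\sqrt t\qquad\text{for all }t>0 .
\end{equation}
We write
\[
Q_t(\var)=\int_{\R^3}\big(t|\na\var|^2+(V-pu_t^{p-1})\var^2\big),\qquad
\ell_t(\var)=\int_{\R^3}\na u_t\cdot\na\var .
\]
The quadratic form of the linearization of \eqref{K} at a solution $u_t$ is $Q_t+2\ep b\,\ell_t^2$.

\begin{lemma}\label{Lmon}
Let $t>0$, and suppose that some $\zeta\in H$ satisfies
\begin{equation}\label{neg}
Q_t(\zeta)+\frac{2t}{G(t)}\ell_t(\zeta)^2<0 .
\end{equation}
Then $\Phi'(t)<0$. If moreover $\Phi(t)=1$, then $u_t$ is a nondegenerate solution of \eqref{K}.
\end{lemma}

\begin{proof}
We claim that the form $Q_t+\vartheta\ell_t^2$ has trivial kernel whenever $0\le\vartheta\le2t/G(t)$. Indeed, this form is negative at $\zeta$. A nonzero element of its kernel would span with $\zeta$ a plane on which the form is nonpositive. Then $Q_t\le0$ on this plane, contradicting \eqref{strict}.

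If $\Phi(t)=1$, then $\ep bG(t)<t$. So the claim with $\vartheta=2\ep b$ gives nondegeneracy.

Let $\dot u=\partial_tu_t$. Differentiating the equation, we get $Q_t(\dot u,\var)=-\ell_t(\var)$ for all $\var\in H$, where $Q_t(\cdot,\cdot)$ is the associated bilinear form. Also $G'(t)=2\ell_t(\dot u)$. If $tG'(t)\ge G(t)$, then $\dot u$ is a nonzero element of the kernel for $\vartheta=2/G'(t)\le2t/G(t)$. This contradicts the claim. Hence $(G/t)'<0$, and $\Phi'(t)<0$.
\end{proof}

\subsection{Uniqueness and nondegeneracy}

\emph{Proof of} (1). Let $p\ge3$. By \eqref{GS},
\[
Q_t(u_t)+\frac{2t}{G(t)}\ell_t(u_t)^2=-(p-1)\int_{\R^3}u_t^{p+1}+2tG(t)<0 .
\]
So Lemma \ref{Lmon} applies for every $t>0$. Since $p<5$, dilations show that
\[
\limsup_{t\to\infty}\frac{S(t)}t\le\inf_{\var\in C_c^\infty\setminus\{0\}}\frac{\|\na\var\|_2^2}{\|\var\|_{p+1}^2}=0 .
\]
As $\frac{p+1}{p-1}\le2$, it follows from \eqref{GS} that $G(t)/t\to0$ as $t\to\infty$. Thus $\Phi$ decreases strictly from $\infty$ to $0$. It takes the value $1$ exactly once, and the corresponding solution is nondegenerate.

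\emph{Proof of} (2). By \eqref{Gb}, $\Phi(t)\to0$ as $t\to\infty$, so the equation $\Phi(t)=1$ has a root. Every root satisfies $t\le\ep^2a+C\ep b\sqrt t$, and hence $t\le C\ep^2$. By Lemma \ref{Lmon}, it suffices to verify \eqref{neg} for all small $t$.

Let $v_t(x)=u_t(\sqrt t\,x)$. This is the ground state of \eqref{S} with the potential $V(\sqrt t\,x)$. These potentials are uniformly bounded, are at least $V(0)$, and tend to $V(0)$ pointwise as $t\to0$. Therefore the functions $v_t/\|v_t\|_{p+1}$ form a radial minimizing family for the constant potential $V(0)$. By radial compactness and Kwong's theorem \cite{Kw}, $v_t\to U$ in $H^1(\R^3)$. Here $U$ is the unique positive radial $H^1$ solution of $-\De U+V(0)U=U^p$.

Put $Z=x\cdot\na U\in H^1(\R^3)$ and $G_0=\|\na U\|_2^2$. Then
\[
\big(-\De+V(0)-pU^{p-1}\big)Z=-2\De U,\qquad\int_{\R^3}\na U\cdot\na Z=-\frac{G_0}2 .
\]
With $\zeta(x)=Z(x/\sqrt t)$ we obtain, as $t\to0$,
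\[
t^{-3/2}\Big(Q_t(\zeta)+\frac{2t}{G(t)}\ell_t(\zeta)^2\Big)\to-G_0+\frac{2}{G_0}\cdot\frac{G_0^2}4=-\frac{G_0}2<0 .
\]
This proves (2).

\subsection{Multiplicity for $p<3$}

\emph{Proof of} (3). For $n\ge2$, let $V=1/n$ on $[0,1)$ and $V=n$ on $[1,\infty)$. Let $S_B$ be the infimum of $\|\na\var\|_2^2$ over $\var\in H^1_0(B_1)$ with $\|\var\|_{p+1}=1$. For each fixed $t$ we have $S(t)\to tS_B$ as $n\to\infty$. Indeed, the upper bound follows by testing with $H_0^1(B_1)$. For the lower bound, the normalized radial minimizers converge along a subsequence, weakly in $H^1$ and strongly in $L^{p+1}$, to a function vanishing outside $B_1$.

The energy of $u_t$ is
\[
e(t)=\frac{p-1}{2(p+1)}S(t)^{\frac{p+1}{p-1}} .
\]
Since $p<3$, we can fix $n$ so large that $e(2)>4e(1)$. We have $e'=G/2$, and $e(0^+)=0$ by \eqref{Gb}. If $G(t)/t$ were nonincreasing, then
\[
e(2)=\int_0^1G(2t)\,dt\le2\int_0^1G(t)\,dt=4e(1).
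\]
Hence there are $t_1<t_2$ with $G(t_1)/t_1<G(t_2)/t_2$. Take $\ep=1$, and choose $b$ so that $1/b$ lies strictly between these two numbers. For small $a>0$ we then have $\Phi(t_1)<1<\Phi(t_2)$. Since $\Phi(0^+)=\infty$ and $\Phi(\infty)=0$, the equation $\Phi(t)=1$ has at least three roots. Distinct roots give distinct solutions. The proof of Theorem \ref{T3} is complete.\qed

\appendix

\section{Radial symmetry of positive solutions}\label{sA}

We show that, under (V), every positive solution $u$ of \eqref{S} is radial and nonincreasing. This is the moving plane method of Gidas, Ni and Nirenberg \cite{GNN} in its standard integral form. We give the details because $V$ need not be continuous or bounded.

For $\lambda\ge0$ let $\Sigma_\lambda=\{x_1>\lambda\}$. Denote by $u^\lambda$ and $V^\lambda$ the reflections of $u$ and $V$ in the plane $\{x_1=\lambda\}$. Since $V^\lambda\le V$ in $\Sigma_\lambda$, we have
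\[
-\De u^\lambda+Vu^\lambda\ge(u^\lambda)^p\qquad\text{in }\Sigma_\lambda .
\]
Let $w_\lambda=(u-u^\lambda)_+$ in $\Sigma_\lambda$ and $w_\lambda=0$ elsewhere. Then $0\le w_\lambda\le u$, so that $w_\lambda\in H$. Testing with $w_\lambda$ and using \eqref{coer}, we get
\[
\|w_\lambda\|^2\le p\int_{\R^N}u^{p-1}w_\lambda^2\le C\Big(\int_{\{w_\lambda>0\}}u^{p+1}\Big)^{\frac{p-1}{p+1}}\|w_\lambda\|^2 .
\]
Thus $w_\lambda=0$ whenever $\int_{\{w_\lambda>0\}}u^{p+1}$ is below a fixed positive number. This is the case for all large $\lambda$.

Let $\lambda_0\ge0$ be the smallest number such that $w_\lambda=0$ for all $\lambda\ge\lambda_0$. Suppose that $\lambda_0>0$. By the strong maximum principle, either $u^{\lambda_0}>u$ in $\Sigma_{\lambda_0}$ or $u^{\lambda_0}\equiv u$.

In the first case, dominated convergence gives $\int_{\{w_\lambda>0\}}u^{p+1}\to0$ as $\lambda\to\lambda_0$. So $w_\lambda=0$ for $\lambda$ near $\lambda_0$, contrary to the choice of $\lambda_0$. In the second case, the equation gives $V^{\lambda_0}=V$ almost everywhere. Being also even in $x_1$, the potential is then periodic in $x_1$, which is incompatible with (V).

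Hence $\lambda_0=0$. The same argument applies in every direction, and the assertion follows.

\end{document}
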